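# Magnetization of Ferro- and Antiferromagnetic Ising Models with Frustration on a Diamond Hierarchical Lattice at All Couplings and Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the frustrated Ising model on the diamond hierarchical lattice in a magnetic field $h$ for every frustration strength $\alpha\ge0$ and both signs of the exchange. At zero temperature, the ground states, magnetization and residual entropy of every plateau are obtained in closed form. At infinitely many isolated values of $\alpha$ inside the spin-liquid phase, an infinitesimal field induces a finite magnetization. At every positive temperature, we prove that the free energy is singular at $h=0$ and analytic at all other fields. Nevertheless, the infinitely many high-field steps of the antiferromagnet survive at any temperature. The low-field steps are replaced by a log-periodic correction to an $h\ln(1/h)$ law.

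## 1. Introduction

Frustrated magnets such as $\mathrm{SrCu_2(BO_3)_2}$ and $\mathrm{TmB_4}$ show sequences of magnetization plateaus [1,2]. The extreme case is the complete devil's staircase, which Bak and Bruinsma found in the ground state of a long-range Ising chain [3]. Exactly solvable examples with infinitely many plateaus are rare, and one would like to know how much of such a structure remains at finite temperature.

Hierarchical lattices are well suited to this question, because their renormalization is exact [4,5]. For the unfrustrated ferromagnet, Kaufman and Griffiths showed that the susceptibility is infinite at high temperatures [6], and Bleher and Žalys calculated its leading singularity in the field [7]. Log-periodic amplitudes on such lattices were studied by Derrida, Itzykson and Luck [8]. For the unfrustrated antiferromagnet, Timonin obtained the ground-state staircase and the scaling near the critical point, and argued that a field smears the transition [9].

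Kobayashi, Fukumoto and Oguchi added an antiferromagnetic diagonal bond of relative strength $\alpha$ and solved the model in zero field [10]. They found a classical spin liquid for $1<\alpha<2$, divided into infinitely many sectors by the points $\alpha_l=2^l/(2^l-1)$. Hirose, Oguchi and Fukumoto then discovered infinitely multiple-step (IMS) structures in the zero-temperature magnetization [11]. Their calculation covers $\alpha=0$ and the following windows:

- $3/2\le\alpha<2$ and $2<\alpha\le3$ for the antiferromagnet;
- $5/3\le\alpha<3$ for the ferromagnet.

These windows meet only the first spin-liquid sector. The same authors later obtained entropies and low-field spin configurations, again at zero temperature [12,13]. Reference [12] uses the same antiferromagnetic windows. I know Ref. [13] only through its description in Ref. [12], so it may contain further special cases of Sect. 3.

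Here we remove the restrictions on both the coupling and the temperature. At $T=0$ we find all plateaus for all $\alpha\ge0$. At $T>0$ we prove that there is no field-induced phase transition. This does not follow from the Lee–Yang theorem [14], which requires ferromagnetic bonds. We also determine what becomes of the IMS structures at $T>0$.

Section 2 introduces the model and its recursion formulas. Zero temperature is treated in Sect. 3 and finite temperatures in Sect. 4. In each, the results come first and the derivations follow case by case. Section 5 gives the conclusions.

## 2. Lattice and Hamiltonian

The first-stage lattice is one solid bond with ends A and B. To go up one stage, every solid bond is replaced by a diamond of four solid bonds, whose two new sites are joined by a dotted bond. The $n$-stage lattice has $N_n=\frac23(4^{n-1}+2)$ sites.

A site with $2^j$ solid bonds and one dotted bond has *level* $j$. As $n\to\infty$, these sites make up a fraction $3\cdot4^{-j}$ of the lattice. A dotted pair of level $j$ is the central pair of a copy of the $(j+1)$-stage lattice, which we call a level-$j$ diamond. The ends of this diamond have higher level, with A and B counted as highest. The diamond consists of four level-$(j-1)$ diamonds, each joining one end to one central site.

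In units $J=k_{\rm B}=1$, the Hamiltonian is

$$
\mathcal H=-\epsilon\sum_{\rm solid}\sigma_i\sigma_j+\alpha\sum_{\rm dotted}\sigma_i\sigma_j-h\sum_i\sigma_i ,
$$

with $\epsilon=1$ for the ferromagnet and $\epsilon=-1$ for the antiferromagnet. By symmetry, it suffices to take $h\ge0$.

Put $\epsilon_1=1$ and $\epsilon_j=\epsilon$ for $j\ge2$, and use the spins $\tau=\epsilon_j\sigma$ on level $j$. Every solid bond has exactly one end of level 1. In terms of $\tau$, therefore, the solid bonds are ferromagnetic, the dotted bonds are unchanged, and the field on level $j$ is $\epsilon_jh$.

Fix $t=(\tau_{\rm A}+\tau_{\rm B})/2\in\{1,0,-1\}$ and omit the field on A and B. Write $T$ times the logarithm of the $n$-stage partition function as

$$
W_n(t)=g_n+w_nt+k_n\left(t^2-\tfrac12\right),\qquad g_1=w_1=0,\quad k_1=2 .
$$

Each central spin of a level-$n$ diamond feels the field $x_n+k_nt$, where $x_n=\epsilon_nh+w_n$. Summing over the central pair gives $W_{n+1}(t)=4g_n+2w_nt+\phi(x_n+k_nt)$, with

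$$
\phi(x)=T\ln\left[2e^{\alpha/T}+2e^{-\alpha/T}\cosh\frac{2x}{T}\right].
$$

At $T=0$, this becomes $\phi(x)=\max(\alpha,\,2|x|-\alpha)$. We obtain the recursion of Ref. [10] in the form

$$
w_{n+1}=2w_n+\psi(x_n,k_n),\qquad k_{n+1}=D(x_n,k_n),\qquad g_{n+1}=4g_n+\Gamma(x_n,k_n), \tag{1}
$$

where

$$
\psi=\frac{\phi(x+k)-\phi(x-k)}2,\qquad D=\frac{\phi(x+k)+\phi(x-k)}2-\phi(x),\qquad \Gamma=\phi(x)+\frac D2 .
$$

We often use the combinations

$$
w_{n+1}\pm k_{n+1}=2w_n\pm\left[\phi(x_n\pm k_n)-\phi(x_n)\right]. \tag{2}
$$

The function $\phi$ is even and convex, with slope at most 2. Hence $k_n\ge0$ and $|w_n|+k_n\le2^n$, and $\psi\ge0$ when $x,k\ge0$. In particular:

**(D)** If $w_n>0$ and $x_n\ge0$ for some $n\ge2$, then from that level on, $w_n$ at least doubles at each step and $x_n$ increases.

Minus the free energy per site and the magnetization per site are

$$
p=\frac32\sum_{n\ge1}4^{-n}\,\Gamma(x_n,k_n),\qquad m=\frac{\partial p}{\partial h}. \tag{3}
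$$

The function $p$ is convex and even in $h$.

## 3. Magnetization at Zero Temperature

Ground states are built from the highest level downwards. Given its ends, a level-$n$ pair is $++$ if $x_n+k_nt>\alpha$, is $--$ if $x_n+k_nt<-\alpha$, and is antiparallel if $|x_n+k_nt|<\alpha$. Table I names the rules that occur.

**Table I.** State of the central pair, in the spins $\tau$.

| Rule | $t=1$ | $t=0$ | $t=-1$ |
|---|---|---|---|
| C | $++$ | $+-$ | $--$ |
| S | $++$ | $+-$ | $+-$ |
| S′ | $++$ | $++$ | $+-$ |
| P | $+-$ | $+-$ | $+-$ |

Define $\xi_1=1$, $\xi_2=2+\epsilon$, and $\xi_{n+1}=4\xi_n-\epsilon$ for $n\ge2$. Thus, for $n\ge2$, $\xi_n=(2\cdot4^{n-1}+1)/3$ in the ferromagnet and $\xi_n=(4^{n-1}-1)/3$ in the antiferromagnet. Put

$$
\kappa_n=2\alpha-2^n(\alpha-1),\qquad h_n=\frac{\alpha-\kappa_n}{\xi_n},\qquad h_{\rm s}=\sup_n h_n .
$$

Also put $c_1=0$ and $c_n=\frac34+\epsilon\left(\frac14-4^{1-n}\right)$ for $n\ge2$. We have $h_{\rm s}=0$ for $\alpha\le1$, and $h_{\rm s}\le\alpha$ in the ferromagnet.

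Let $s$ be the logarithm of the number of ground states, per site. We leave out the countably many fields at which one of the inequalities below becomes an equality.

**Result 1.** For every $\alpha\ge0$ and $h>0$, the ground states are as follows.

**(i) Polarized state.** This occurs for $h>h_{\rm s}$ in the ferromagnet. In the antiferromagnet, it occurs for $h_{\rm s}<h<\alpha$ and for $\alpha<h<\min(4-\alpha,\alpha+2)$. All $\tau$ equal $+1$ and $s=0$. The magnetization is $1$ in the ferromagnet and $1/2$ in the antiferromagnet.

**(ii) Dimer state.** For $h<\alpha-2$, all levels follow rule P, with $m=0$ and $s=\frac12\ln2$.

**(iii) Band states.** For $\alpha-2<h<\min(\alpha,h_{\rm s})$, let $l\ge2$ be the least $n$ with $h<h_n$. In the antiferromagnet with $\max(\alpha,4-\alpha)<h<\alpha+2$, let $l=2$. With $y_+=\max(y,0)$, put

$$
w=(\xi_l-\epsilon)h-\xi_{l-1}(h+h_{l-1})_+,
$$

$$
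r=\max\{n\ge l:\ \epsilon h+2^{n-l}w<\alpha\},\qquad \mu=2^{l-1-r}. \tag{4}
$$

Levels above $r$ have $\tau=+1$, and levels $l,\dots,r$ follow P. Level $l-1$ follows the rule in Table II, and all lower levels follow C. With $M$ and $f$ from Table II,

$$
m=\epsilon\,4^{-r}+(c_l-c_{l-1})M+c_{l-1}\frac{\mu+M}2, \tag{5}
$$

$$
s=\frac{\ln2}2\left[4^{1-l}-4^{-r}+6f\left(2^{-l}-2\cdot4^{-l}\right)\right]. \tag{6}
$$

**(iv) High-field states.** In the antiferromagnet with $h>\alpha+2$, let $q$ and $r$ be the largest integers with $2^q<h-\alpha$ and $2^r<h+\alpha$. The spins $\sigma$ are up on levels $n\le q$, antiparallel on levels $q<n\le r$, and down on higher levels. Thus

$$
m=1-4^{-q}-4^{-r},\qquad s=\tfrac12\left(4^{-q}-4^{-r}\right)\ln 2 .
$$

**Table II.** Level $l-1$ of a band state. $M$ is its mean spin $\tau$, and $f$ is its fraction of antiparallel pairs.

| Field | Rule | $M$ | $f$ |
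|---|---|---|---|
| $h<\min(\alpha,-h_{l-1})$ | C | $\mu$ | $1/2$ |
| $-h_{l-1}<h<\alpha$ | S | $(1+2\mu)/4$ | $(3-2\mu)/4$ |
| $h>\alpha$ | S′ | $(3+2\mu)/4$ | $(1-2\mu)/4$ |

The derivation occupies Sects. 3.1–3.3. We write $u_n=x_n+k_n$. In every case except (ii), we shall find $w_n\to\infty$, so that $\tau_{\rm A}=\tau_{\rm B}=+1$ on large lattices. The state is then polarized whenever $u_n>\alpha$ for all $n$.

### 3.1 Case of $h<\alpha$

Call level $n$ *regular* if $0<x_n<\alpha$ and $k_n-x_n>\alpha$. A regular level follows rule C and has $\psi=2x_n$ and $D=2(k_n-\alpha)$. If all levels below $n$ are regular, Eq. (1) therefore gives

$$
x_n=\xi_nh,\qquad k_n=\kappa_n .
$$

Put $U_n=\xi_nh+\kappa_n$. Then $U_n<\alpha$ is equivalent to $h<h_n$.

If $0<x_n<\alpha<u_n$, Eq. (2) gives $u_{n+1}=\epsilon h+2w_n+2(u_n-\alpha)$, whether or not level $n$ is regular. This has the following consequence:

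**(U)** If all levels below $n$ are regular and $x_n<\alpha<u_n$, then $u_{n+1}=U_{n+1}$.

#### 3.1.1 $h<h_{\rm s}$

Let $l$ be the least $n$ with $h<h_n$. If $l=1$, that is, $h<\alpha-2$, then $w_n=k_n=0$ and $|x_n|=h$ for all $n\ge2$. This proves (ii).

Let $l\ge2$. Note that $h_l>0$ requires $\alpha>1$. We first show that $\xi_{l-1}h<\alpha$ and that all levels below $l-1$ are regular. This is trivial for $l=2$. For $l\ge3$, combine $U_l<\alpha<U_{l-1}$ with the identity

$$
U_l-\alpha=2(U_{l-1}-\alpha)+(2\xi_{l-1}-\epsilon)h-\alpha .
$$

It follows that $(2\xi_{l-1}-\epsilon)h<\alpha$. Hence $\xi_{l-1}h<\alpha$, and

$$
2(\kappa_{l-2}-\alpha)=\kappa_{l-1}>\alpha-\xi_{l-1}h>(\xi_{l-1}-\epsilon)h\ge2\xi_{l-2}h .
$$

Since $\kappa_n$ decreases and $\xi_n$ does not decrease, all levels $n\le l-2$ are regular.

Level $l-1$ thus has $0<x_{l-1}<\alpha<u_{l-1}$. It follows C if $h<-h_{l-1}$. Otherwise it follows S, and then

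$$
\psi=D=u_{l-1}-\alpha=2x_{l-1}-\xi_{l-1}(h+h_{l-1}).
$$

In both cases $w_l=w>0$, and (U) gives $u_l<\alpha$.

We also have $x_l-k_l>-\alpha$. In the first case, this holds because $x_l>0$ and $k_l<\alpha$. In the second, it holds because $x_l-k_l=\epsilon h+2w_{l-1}\ge-h$.

Level $l$ therefore follows P. For $n>l$, we get $k_n=0$ and $x_n=\epsilon h+2^{n-l}w>-\alpha$. These levels follow P up to $n=r$ and are polarized beyond it, as stated in (iii).

#### 3.1.2 $h>h_{\rm s}$

Now $U_n>\alpha$ for all $n$, and we must show that $u_n>\alpha$ for all $n$.

First, $w_2>0$ and $x_2>0$. This is clear in the ferromagnet. In the antiferromagnet, $3\alpha-4=h_2<h<\alpha$ forces $\alpha<2$, and then $x_2=\min(h,2-\alpha)>0$. By (D), $x_n$ increases for $n\ge2$.

For $n\ge2$ and $u_n>\alpha$, Eq. (2) reads

$$
u_{n+1}-\alpha=2(u_n-\alpha)+d_n,\qquad d_n=2\min(x_n,\alpha)-\epsilon h-\alpha .
$$

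The sequence $d_n$ does not decrease. Once $u_n>\alpha$ and $d_n>0$, all later $u_n$ therefore exceed $\alpha$.

Let $\nu$ be the first level that is not regular. Then $u_n=U_n>\alpha$ for $n\le\nu$. If $x_\nu\ge\alpha$, then $\nu\ge2$ and $d_\nu=\alpha-\epsilon h>0$, and we are done.

Otherwise (U) gives $u_{\nu+1}>\alpha$. Moreover, $\phi(x_\nu-k_\nu)=\phi(x_\nu)=\alpha$, so that $w_{\nu+1}-k_{\nu+1}=2w_\nu\ge0$. Consequently,

$$
2x_{\nu+1}-\epsilon h-\alpha=(u_{\nu+1}-\alpha)+(w_{\nu+1}-k_{\nu+1})>0 .
$$

Thus $d_{\nu+1}>0$, and the state is polarized.

### 3.2 Case of $h>\alpha$

In the ferromagnet, $x_n\ge h>\alpha$ for all $n$, so the state is polarized. The antiferromagnet has three regions.

**(a) $h<\min(4-\alpha,\alpha+2)$.** Here $x_2=\min(h,2-\alpha)>0$ and $u_2=4-h>\alpha$. For $n\ge2$, (D) and Eq. (2) give $u_{n+1}\ge h+2x_n>\alpha$. The state is polarized.

**(b) $4-\alpha<h<\alpha+2$.** Level 1 follows S′, and we find $w_2=h+2-\alpha=w$ and $k_2=2+\alpha-h$. Since $u_2=4-h<\alpha$ and $x_2-k_2=h-2\alpha>-\alpha$, level 2 follows P. For $n>2$, we get $k_n=0$ and $x_n=-h+2^{n-2}w>x_2>-\alpha$. This is the band state with $l=2$.

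**(c) $h>\alpha+2$.** Level 1 is $++$ for every $t$. For $n\ge2$, we get $k_n=0$ and $x_n=2^n-h$, which gives (iv).

### 3.3 Plateau heights and entropy

The two orientations of an antiparallel pair are related by a symmetry of its diamond. All ground states therefore have the same number of antiparallel pairs, and each such pair contributes $\ln2$ to the entropy.

In a band state, let $\mu_n$ be the mean of $t$ over level-$n$ diamonds, and let $M_n$ be the mean spin $\tau$ on level $n$. Then

$$
\mu_{n-1}=\tfrac12(\mu_n+M_n).
$$

We have $\mu_r=1$, and $M_n=0$ on the P levels, so $\mu_{l-1}=\mu$.

A diamond with an antiparallel pair has $t=0$ in exactly two of its four parts. The level-$(l-1)$ diamonds thus have $t=1,0,-1$ with frequencies $(1+2\mu)/4$, $1/2$ and $(1-2\mu)/4$. This gives Table II.

On the C levels below, $M_n=\mu_n=(\mu+M)/2$, and the fraction of antiparallel pairs is $2^{n-l+1}f$. Summing with the weights $3\cdot4^{-n}$, and using $c_l=\sum_{n<l}3\cdot4^{-n}\epsilon_n$, we obtain Eqs. (5) and (6). This completes the proof of Result 1.

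### 3.4 Infinitely multiple steps

For $l=2$, Eq. (5) gives $3\cdot2^{-r-1}+\epsilon4^{-r}$ under rule C and $\frac3{16}+3\cdot2^{-r-2}+\epsilon4^{-r}$ under rule S. Under rule S′ with $r=3$, it gives $41/64$. These values agree with Ref. [11]. The limit $r\to\infty$ of Eq. (6) under rule C is the zero-field entropy of Ref. [10]. Beyond these checks, Result 1 has four consequences.

*Accumulation points.* For fixed $\alpha$, the index $l$ takes finitely many values, and $r$ diverges only when $w\to0$. For $h<\alpha$ we have $w=2w_{l-1}+\min(2x_{l-1},U_{l-1}-\alpha)$, which can vanish only as $h\to0$ or $h\to\alpha-2$. The steps therefore accumulate exactly at

- $h=0$, for $1<\alpha\le2$;
- $h=\alpha-2$, for $\alpha>2$;
- $h=\infty$, in the antiferromagnet.

No value of $\alpha$ gives a devil's staircase.

*Low-field slope.* We have $h_n>0$ exactly when $\alpha>\alpha_n$. In the sector $\alpha_l<\alpha<\alpha_{l-1}$, small fields therefore give rule C, with $m=c_l\mu+\epsilon4^{-r}$ and $w=4^lc_lh/6$. By Eq. (4),

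$$
\liminf_{h\to+0}\frac mh=\frac{4^lc_l^2}{12\alpha},\qquad \limsup_{h\to+0}\frac mh=\frac{4^lc_l^2}{6\alpha}.
$$

*Finite magnetization in an infinitesimal field.* At $\alpha=\alpha_{l-1}$ we have $h_{l-1}=0$, so rule S persists down to $h=0$. Then $m(+0)=(2c_l-c_{l-1})/8$. For $l\ge3$, that is, at $\alpha=\frac43,\frac87,\frac{16}{15},\dots$,

$$
m(+0)=\tfrac18+4^{-l}\quad(\epsilon=1),\qquad m(+0)=\tfrac1{16}-4^{-l}\quad(\epsilon=-1).
$$

At all other points of $1<\alpha<2$, we have $m(+0)=0$.

*Saturation field.* The ferromagnet saturates at $h_{\rm s}$, which is of order $(\alpha-1)^2$ as $\alpha\to1+0$. The value $h_2=(3\alpha-4)/3$ found in Ref. [11] ceases to be the saturation field for $\alpha<5/3$. At $\alpha=3/2$, for example, a further plateau $m=31/64$ extends from $h_2=1/6$ to $h_{\rm s}=5/22$.

## 4. Magnetization at Finite Temperatures

For $T>0$, the function $\phi$ is analytic and strictly convex. All its derivatives are bounded, and

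$$
\phi'(x)=\frac{2\sinh(2x/T)}{e^{2\alpha/T}+\cosh(2x/T)} .
$$

Constants in this section may depend on $T$ and $\alpha$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

**Result 2.** For both signs of $\epsilon$, the function $p$ is real analytic in $(T,\alpha,h)$ whenever $T>0$ and $h\neq0$.

**Result 3.** In the antiferromagnet, for every $T>0$,

$$
m=\frac32\sum_{n\ge1}4^{-n}\phi'(h-2^n)+O(e^{-h/T})\qquad(h\to\infty). \tag{7}
$$

In particular, for every fixed real $y$,

$$
\lim_{n\to\infty}4^n\left[1-m(2^n+y)\right]=5-\tfrac32\phi'(y).
$$

Thus a step of height $6\cdot4^{-n}$ lies near every large field $2^n$. Its width does not grow with $n$, whereas the next plateau has length about $2^n$. On that plateau, $m$ equals $1-2\cdot4^{-n}$ up to an error exponentially small in the distance to the nearest step. The high-field IMS structure therefore exists at every temperature, and $1-m\asymp h^{-2}$.

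To state the low-field behavior, let $k_n^0$ and $\omega_n$ be the values of $k_n$ and $\partial w_n/\partial h$ at $h=0$. They obey

$$
k^0_{n+1}=\phi(k_n^0)-\phi(0),\qquad \omega_{n+1}=2\omega_n+\phi'(k_n^0)(\omega_n+\epsilon_n),
$$

with $k_1^0=2$ and $\omega_1=0$. Put $\Delta=\phi(2)-\phi(0)-2$. The curve $\Delta=0$ is the zero-field phase boundary of Ref. [10]. The inequality $\Delta<0$ is equivalent to

$$
\cosh(4/T)-e^{2/T}<e^{2\alpha/T}\left(e^{2/T}-1\right),
$$

which holds at all temperatures if $\alpha\ge1$.

**Result 4.** For both signs of $\epsilon$ and every $T>0$, the following hold as $h\to+0$.

**(a)** If $\Delta<0$, then $\Lambda=\lim2^{-n}\omega_n$ is positive and

$$
\frac mh=\frac{6\Lambda^2}{T(1+e^{2\alpha/T})}\log_2\frac1h+Q(\log_2h)+O(h). \tag{8}
$$

The function $Q$ has period 1, and it is not constant if $\alpha>0$.

**(b)** If $\Delta=0$, then $m\asymp h^{1/\delta}$, where

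$$
\frac1\delta=\frac{\ln4}{\ln Y}-1,\qquad Y=2+\phi'(2)=2+\frac{2(1+e^{-4/T})}{1+e^{-2/T}} .
$$

**(c)** If $\Delta>0$, then $m(+0)=6\lim4^{-n}\omega_n>0$.

In all three cases, $p$ is singular at $h=0$. For the ferromagnet, the expression in (c) was obtained in Ref. [10] by fixing the end spins. Here it is identified with the limit $h\to+0$.

### 4.1 Case of $h\ne0$

We prove Result 2 for $h>0$ in three steps. The first is the essential one. It shows that the external field can never cancel the growth of the effective field on the high levels.

#### 4.1.1 Growth of the effective field

We claim that $x_n\ge c\,2^n$ for large $n$, with some $c>0$. Since $w_2=\psi(h,2)>0$, the claim follows from (D) in the ferromagnet. In the antiferromagnet, it follows from (D) as soon as $w_n\ge h$ for one $n\ge2$. Suppose instead that $w_n<h$ for all $n\ge2$.

**(a) $h>1$.** Equation (2) and $|\phi'|\le2$ give $w_{n+1}-k_{n+1}\ge2(w_n-k_n)$. Also,

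$$
w_2-k_2=\phi(h)-\phi(h-2)>0,
$$

because $|h-2|<h$. Hence $w_n\to\infty$, a contradiction.

**(b) $h\le1$.** The mean slope of $\phi$ on $[2-h,2+h]$ is $w_2/h<1$. Let $0\le y\le h$ and $0<k\le2$. Then $y\le2-h$ and $y+k\le2+h$, so by convexity the mean slope on $[y,y+k]$ is also less than 1. Therefore

$$
D(\pm y,k)\le\phi(y+k)-\phi(y)<k .
$$

In particular, $k_2<2$.

Suppose that $k_n\le2$ and $w_n\ge w_2$ for some $n\ge2$. Then $|x_n|=h-w_n<h$, so $k_{n+1}\le2$. For $x,k>0$, the function $\psi$ increases strictly in both arguments, and it is odd in $x$. Thus $|\psi(x_n,k_n)|<\psi(h,2)=w_2$, which gives

$$
w_{n+1}-w_2>2(w_n-w_2).
$$

By induction, this holds for all $n\ge2$. Again $w_n\to\infty$, a contradiction.

#### 4.1.2 Decay of the effective coupling

Since $\phi(x)-2|x|$ is bounded, there is a constant $C_0$ such that

$$
D(x,k)\le2(k-x)_++C_0\qquad(x,k\ge0).
$$

If $k_n>x_n$ held for all large $n$, then $2^{-n}k_n$ would eventually decrease by at least $c/2$ at each step. This is impossible, because $k_n\ge0$. Hence $k_n\le x_n$, and so $k_{n+1}\le C_0$, for infinitely many $n$. The orbit therefore reaches points with $k\le C_0$ and $x$ arbitrarily large.

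#### 4.1.3 Analytic continuation

Divide all energies by $T$. We may then put $T=1$ and treat $k_1$, $\alpha$ and $h$ as the parameters. Write

$$
\phi(x)=2x-\alpha+E(x),\qquad E(x)=\ln\left(1+2e^{2\alpha-2x}+e^{-4x}\right).
$$

For large $\operatorname{Re}x$, the function $E$ is holomorphic with $|E|\le1$, uniformly for parameters in a bounded complex neighborhood. For $n\ge2$, the recursion becomes

$$
x'=2x-\epsilon h+2k+\tfrac12[E(x+k)-E(x-k)],
$$

$$
k'=\tfrac12[E(x+k)+E(x-k)]-E(x).
$$

Take $C_1>\max(2,C_0)$ and then $R$ large. The open set $\{\operatorname{Re}x>R,\ |k|<C_1\}$ is mapped into itself, and $|x'|\le2|x|+{\rm const}$ there.

By Sect. 4.1.2, the real orbit enters this set after finitely many steps. These steps are real analytic, so the orbit also enters it for all nearby complex parameters. The terms of Eq. (3) are then holomorphic and uniformly $O(2^{-n})$. Their sum is holomorphic, which proves Result 2.

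### 4.2 Case of $h\to\infty$

Let $\epsilon=-1$ and $\theta=e^{-2h/T}$. For $x\ge h-2$, we have $\phi(x)=2x-\alpha+O(\theta)$. This gives

$$
w_2=4+O(\theta),\qquad k_2=O(\theta),\qquad \Gamma(x_1,k_1)=\phi(h-2)+4+O(\theta).
$$

With $C_2=\sup\phi''$, Taylor's theorem yields

$$
k_{n+1}\le\tfrac12C_2k_n^2. \tag{9}
$$

For large $h$, therefore, $k_n\le k_2$ for all $n\ge2$. Since $|\psi|\le2k_n$, we get $w_n=2^n[1+O(\theta)]$. Equation (3) becomes

$$
p=\frac32+\frac32\sum_{n\ge1}4^{-n}\phi(h-2^n)+O(\theta).
$$

The sum has a bounded second derivative, and $p$ is convex. Bounding $m$ by difference quotients with increments $\pm\sqrt\theta$ gives Eq. (7). The limit in Result 3 follows because $\phi'(x)\to\pm2$ exponentially as $x\to\pm\infty$.

### 4.3 Case of $h\to+0$

The ratio $[\phi(k)-\phi(0)]/k$ increases strictly with $k$. Hence $k_n^0$ decreases geometrically if $\Delta<0$, equals 2 if $\Delta=0$, and increases geometrically if $\Delta>0$.

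Next, $\omega_n\ge c\,2^n$ for $n\ge2$, with some $c>0$. Indeed, $\omega_2=\phi'(2)>0$, and $\omega_n$ at least doubles at each step if $\epsilon=1$ or $\omega_2\ge1$. In the remaining case, $\phi'(2)<1$ implies $\Delta<0$. Then $\phi'(k_n^0)<\omega_2$ for $n\ge2$, and by induction $\omega_{n+1}-\omega_2>2(\omega_n-\omega_2)$.

It follows that

$$
\omega_{n+1}/\omega_n=[2+\phi'(k_n^0)]\,[1+O(2^{-n})].
$$

Thus $\omega_n$ is asymptotic to a positive multiple of $2^n$, $Y^n$ or $4^n$ for $\Delta<0$, $\Delta=0$ or $\Delta>0$, respectively.

#### 4.3.1 $\Delta<0$

Choose $n_0$ with $C_2k_{n_0}^0<1$. By continuity, $C_2k_{n_0}<1$ on an interval $I$ around $h=0$. By Eq. (9), $k_n$ decays doubly exponentially, uniformly on $I$.

Call a sequence of functions on $I$ *negligible* if it and each of its derivatives decay uniformly faster than any exponential. The map $(x_n,k_n)\mapsto(x_{n+1},k_{n+1})$ has bounded derivatives of every order. Each $h$-derivative of $x_n$ and $k_n$ thus grows at most exponentially in $n$. The Landau–Kolmogorov inequality on $I$,

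$$
\|F^{(j)}\|\le C\left(\|F\|+\|F\|^{1/2}\|F^{(2j)}\|^{1/2}\right),
$$

then shows that $\psi(x_n,k_n)$ and $D(x_n,k_n)$ are negligible.

Consequently,

$$
\lambda(h)=\sum_{n\ge1}2^{-n-1}\psi(x_n,k_n)
$$

is smooth and odd, with $\lambda'(0)=\Lambda$, and $w_n-2^n\lambda$ is negligible. So is $\Gamma(x_n,k_n)-\phi(2^n\lambda+\epsilon h)$. Hence

$$
p=p_{\rm reg}(h)+\frac32\sum_{n\ge1}4^{-n}\phi(2^n\lambda+\epsilon h),
$$

where $p_{\rm reg}$ is smooth and even.

Put $G(y)=\phi'(y)/y$, so that $G(0)=4/[T(1+e^{2\alpha/T})]$. We differentiate $p$ and insert

$$
\phi'(2^n\lambda+\epsilon h)=2^n\lambda\,G(2^n\lambda)+\epsilon h\,\phi''(2^n\lambda)+O(h^2).
$$

Both $G(y)-G(0)$ and $\phi''(y)-\phi''(0)$ are $O(\min(1,y^2))$, and $\sum_n2^{-n}\min(1,4^n\lambda^2)=O(h)$. All the resulting sums except one are therefore linear in $h$ up to $O(h^2)$. This leaves

$$
m=\frac32\lambda\lambda'\sum_{n\ge1}G(2^n\lambda)+{\rm const}\cdot h+O(h^2). \tag{10}
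$$

For $y>0$, define

$$
\Phi(y)=\sum_{n\ge1}G(2^ny)+\sum_{n\le0}\left[G(2^ny)-G(0)\right]+G(0)\log_2y .
$$

Shifting the index shows that $\Phi(2y)=\Phi(y)$. The function $\Phi$ is smooth, and the second sum is $O(y^2)$. Inserting $\lambda=\Lambda h+O(h^3)$ into Eq. (10) gives Eq. (8), with

$$
Q(\log_2h)=\tfrac32\Lambda^2\,\Phi(\Lambda h)+{\rm const}.
$$

Finally, let $\alpha>0$. The poles of $G$ lie on the lines $\operatorname{Re}y=\pm y_*$, where $y_*=\frac T2\operatorname{arccosh}e^{2\alpha/T}>0$. One of them is $y_*+i\pi T/2$. Since $G(y)=O(1/|y|)$ for large $\operatorname{Re}y$, the function $\Phi$ extends meromorphically to $\operatorname{Re}y>0$. At $y=(y_*+i\pi T/2)/2$, only the term $n=1$ is singular. Thus $\Phi$ has a pole and cannot be constant. This proves (a).

#### 4.3.2 $\Delta>0$

Regard the lattice as copies of the $j$-stage lattice, glued at the sites of level at least $j$. Per site, there are $6\cdot4^{-j}$ copies and $4^{1-j}$ gluing sites. For any $\Delta$, this gives

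$$
p(h)-p(0)\le6\cdot4^{-j}\max_t\left[W_j(t;h)-W_j(t;0)\right]+4^{1-j}h, \tag{11}
$$

$$
p(h)-p(0)\ge6\cdot4^{-j}\omega_jh-4^{1-j}(\alpha+h+T\ln2). \tag{12}
$$

Equation (11) follows by comparing the weights for each configuration of the gluing spins. For Eq. (12), bound $p(h)$ from below by fixing all gluing spins to $\tau=+1$. Bound $p(0)$ from above using $W_j(t;0)\le W_j(1;0)$. Then use the fact that $W_j(t;h)$ is convex in $h$, with slope $t\omega_j$ at $h=0$.

Letting $j\to\infty$ in Eq. (12) gives $m(+0)\ge6\lim4^{-j}\omega_j$. Dividing Eq. (11) by $h$, and letting first $h\to+0$ and then $j\to\infty$, gives the opposite inequality. This proves (c).

#### 4.3.3 $\Delta=0$

Strict convexity gives $1<\phi'(2)<2$, so $3<Y<4$. The explicit form of $Y$ follows by eliminating $\alpha$ with the condition $\Delta=0$.

In Eq. (12), take the least $j$ with $6\omega_jh\ge8(\alpha+1+T\ln2)$. Since $\omega_j\asymp Y^j$, this gives $p(h)-p(0)\ge c\,h^{\ln4/\ln Y}$ for small $h$.

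For the upper bound, put $e_n=|k_n-2|$. The function $\psi$ is odd in $x$, while $D$ and $\Gamma$ are even in $x$. Taylor's theorem thus gives

$$
|x_{n+1}|\le(Y+Ce_n+Cx_n^2)|x_n|+3h,\qquad e_{n+1}\le2e_n+Cx_n^2,
$$

$$
|\Gamma(x_n,k_n)-\Gamma(0,2)|\le e_n+Cx_n^2 .
$$

Fix a small $\eta>0$. Suppose that $hY^n\le\eta$ and that $|x_i|\le2hY^i$ for all $i\le n$. Then $e_i=O(h^2Y^{2i})$, so $\prod_{i\le n}(1+Ce_i+Cx_i^2)\le2$ if $\eta$ is small enough. Hence

$$
|x_{n+1}|\le2hY^n\left(1+\frac3{Y-1}\right)\le2hY^{n+1}.
$$

By induction, these bounds hold up to the largest $j$ with $hY^j\le\eta$.

For this $j$, the quantities $w_j$ and $e_j$ are $O(1)$. So is $g_j(h)-g_j(0)$, because $Y^2>4$. Equation (11) then gives $p(h)-p(0)=O(4^{-j})$, and we conclude that

$$
p(h)-p(0)\asymp h^{\ln4/\ln Y}.
$$

By convexity, $p(h)-p(0)\le hm(h)\le p(2h)-p(0)$. This proves (b).

## 5. Conclusions

We have determined the zero-temperature magnetization process of the frustrated Ising model on the diamond hierarchical lattice for all $\alpha\ge0$ and both signs of the exchange. Every low-field step belongs to one family of states, in which a band of levels consists of antiparallel pairs. In the spin liquid, the top of this band moves to infinity as $h\to0$. At the sector boundaries $\alpha_l$, the level just below the band responds asymmetrically to its ends, and an infinitesimal field produces a finite magnetization.

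At $T>0$, the free energy is singular exactly at $h=0$. Every jump at nonzero field is rounded, and the three IMS structures have different fates. The one at $h=\alpha-2$ leaves no singularity. The one at $h=0$ is replaced by a logarithm with a log-periodic correction. The one at $h=\infty$ remains at any temperature, because the plateaus lengthen without bound while the steps keep a fixed width.

We have not counted the additional ground states that appear exactly at the step fields, and the critical isotherm is determined only up to constant factors.
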